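\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\curl}{curl}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textsc{Proof. }}{\hfill$\square$\par\medskip}

\begin{document}

\title{Sharp statistics of Poisson and Gibbs fields\\ of vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine up to constants the law of the velocity increments in the
Flandoli--Gubinelli field of Brownian vortex filaments, assuming only that the
increments exist. This gives matching upper and lower bounds for the structure
functions of every positive order, and of every real order for long range
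filaments. At low orders the exponents may differ from the multifractal ones.
The bounds of positive order persist, at every positive temperature, when the
filaments interact through the kinetic energy.
\end{abstract}

\section{Introduction}

The small scales of a turbulent velocity field $u$ are usually described through
the structure functions
\[
S_p(\eps)=E|u(x+\eps\ee)-u(x)|^p\sim\eps^{\zeta_p},\qquad |\ee|=1 .
\]
Kolmogorov's theory (K41) predicts $\zeta_p=p/3$. The multifractal theory of
Parisi and Frisch replaces this value by
\begin{equation}\label{PF}
\zeta_p^{\rm PF}=\inf_{h\in I}\,[hp+3-D(h)],
\end{equation}
a well known instance being the She--Leveque law $p/9+2-2(2/3)^{p/3}$. We refer
to \cite{Frisch} for these theories.

Following Chorin's proposal \cite{Chorin} to represent vortices by random paths,
Flandoli and Gubinelli \cite{FG} built an incompressible random field on which
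such laws can be proved. It is a Poisson superposition of Brownian filaments,
whose intensity $U$, thickness $\ell$ and length $T$ are distributed according to
a measure $\gamma$. Put
\[
\Gamma_p(\eps)=\gamma\Big[U^p\Big(\frac{\ell\wedge\eps}{\ell}\Big)^p\ell T\Big].
\]
Their main theorem (we quote the arXiv version) assumes
$\gamma(U^p\ell T)<\infty$ for all $p>1$, and states for even integers $p$ that
\begin{equation}\label{old}
c_p\,\gamma[U^p\ell T1_{\ell<\eps}]\le S_p(\eps)\le C_p\,\Gamma_p(\eps),
\end{equation}
and the same for the longitudinal component. They remark without proof that the
lower bound can be raised to $c_p\Gamma_p$, and they leave Gibbs couplings between
filaments as a future step. The model was used again in \cite{FGHR} in a
discussion of K41, and in \cite{FH} to generate Gaussian noises. The Gibbs measure
of one filament is studied in \cite{FG1}. We know of no later improvement of
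(\ref{old}).

The present paper improves (\ref{old}) in three respects.

i) We estimate from both sides the distribution function and the characteristic
exponent of every component of the increment, with constants independent of
$\gamma$ and $\eps$. The order of $S_p(\eps)$ follows for all real $p>0$, uniformly
in $p$ for $p\ge2$. In particular
\begin{equation}\label{ros}
S_p(\eps)\asymp_p\Gamma_p(\eps)+\Gamma_2(\eps)^{p/2},\qquad p\ge2 .
\end{equation}
The second term cannot be dropped, so the upper bound in (\ref{old}) needs a
correction (Remark \ref{counter}).

ii) Below $p=2$ the answer depends on whether the velocity of a filament has a
Biot--Savart tail (the long range case) or not. If it does, we find the order of
$S_p$ for every real $p$, and no choice of $\gamma$ produces intermittency at
orders $p<1/2$. In the multifractal example of \cite{FG} the exponent for $p>0$ is
$\min(h_*p,\zeta_p^{\rm PF})$, with an explicit $h_*$.

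iii) We remove the independence of the filaments. The Gibbs field defined by the
kinetic energy exists in infinite volume at every positive temperature, and its
structure functions of positive order are comparable with the Poisson ones.

Concerning (i) and (ii), the proof in \cite{FG} bounds moments of one filament by
the Burkholder--Davis--Gundy inequality and occupation times. We need the whole
distribution of its contribution, whose moments of order $p\le1$ are infinite in
the long range case. The main tool is an energy identity for a magnetic
Schr\"odinger semigroup. The passage from one filament to many uses known
inequalities for independent sums \cite{KW,Latala,MR}.

Concerning (iii), the existence of the limit and the upper bound follow the method
of Fr\"ohlich and Park \cite{FP} for charge symmetric gases, with the orientation
of a filament as its charge. The lower bound combines this method with a localized
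form of the single filament estimates.

Two limitations should be stated. For short range filaments and $p<0$ our upper
and lower bounds differ by a constant inside an exponential (Remark \ref{neg}).
For the Gibbs field we treat positive orders only.

\subsection{Preliminary remarks on a single filament}

Let $\rho$ be a bounded radial function on $\R^3$, supported in the unit ball and
not a.e.\ zero. Set
\[
K(x)=\frac{x}{4\pi|x|^3}\int_{B(0,|x|)}\rho,\qquad K_\ell(x)=\ell K(x/\ell).
\]
The field $K$ is odd and Lipschitz, $\curl K=0$, $\operatorname{div}K=\rho$, and
\begin{equation}\label{K}
|K(x)|\le C(1\vee|x|)^{-2},\qquad|\nabla K(x)|\le C(1\vee|x|)^{-3}.
\end{equation}
The model is \emph{short range} if $\int\rho=0$, so that $K$ vanishes outside the
unit ball, and \emph{long range} otherwise.

A filament is a quadruple $\xi=(U,\ell,T,X)$ with $U>0$, $0<\ell\le\sqrt T\le1$ and
$X\in C([0,T];\R^3)$. Let $\W_x$ be Wiener measure started at $x$, and
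$\W=\int\W_x\,dx$. The velocity of $\xi$ is the It\^o integral
\[
u^\xi(x)=\frac U{\ell^2}\int_0^TK_\ell(x-X_t)\times dX_t .
\]
Since $\curl K=0$, this is also a Stratonovich integral. The reversal
$X_t\mapsto X_{T-t}$ therefore changes the sign of $u^\xi$, while it preserves
$\W$ (see \cite{FG}). Writing $\|\cdot\|$ for the norm of $L^2(\R^3)$, It\^o's
isometry gives
\begin{equation}\label{energy}
\W_x\|u^\xi\|^2=2\|K\|^2\,U^2\ell T .
\end{equation}

Unless otherwise stated, $c$, $C$ and the constants implicit in $\asymp$ are
positive and depend only on $\rho$. A subscript $p$ allows dependence on $p$. The
two sides of $\asymp$ may both be infinite.

\section{Poisson and Gibbs fields of vortices}

\subsection{Underlying Poisson random measure}

Let $\gamma\ne0$ be a $\sigma$-finite measure on the parameters $(U,\ell,T)$. Let
$\mu$ be the Poisson random measure on the space $\Xi$ of filaments with intensity
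$d\nu=d\gamma\,d\W$. A \emph{window} is a reversal invariant set
$\Lambda\subset\Xi$ with $\nu(\Lambda)<\infty$. A function $\varphi$ on $\Xi$ is
\emph{odd} if reversal changes its sign.

For odd $\varphi$, the variables $\mu(\varphi1_\Lambda)$ along a sequence of
windows $\Lambda\uparrow\Xi$ are partial sums of independent symmetric terms. They
converge if and only if $\nu(1\wedge|\varphi|^2)<\infty$. In that case we say that
$\mu(\varphi)$ exists, and for real $\varphi$
\begin{equation}\label{LK}
Ee^{i\lambda\mu(\varphi)}=\exp\big(-\nu(1-\cos\lambda\varphi)\big).
\end{equation}

\subsection{Moments of Poisson sums}

Let $N$ be a measure on $(0,\infty)$, whose coordinate we call $z$, with
$N(1\wedge z^2)<\infty$. Put $Y[N]=\sum_i\pm z_i$, where $(z_i)$ is a Poisson
process of intensity $N$ and the signs are independent and fair. For odd real
$\varphi$, $\mu(\varphi)$ has the law of $Y[N_\varphi]$, where
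$N_\varphi(z>s)=\nu(|\varphi|>s)$. Define
\[
\sigma=\sigma(N)=\inf\{s>0:N(1\wedge z^2/s^2)\le1\},\qquad
J_p(N)=\sigma^p+N(z^p1_{z>\sigma}).
\]
Then $N(z>\sigma)\le1$, and $N(1\wedge z^2/\sigma^2)=1$ if $\sigma>0$.
Distinguishing $s\le\sigma$ from $s>\sigma$, we see that
\begin{equation}\label{Jlow}
J_p(N)\ge s^p\,\big(1\wedge N(z\ge s)\big),\qquad s,p>0 .
\end{equation}
The following facts are essentially known \cite{KW,Latala,MR}. We prove (i) because
the argument is needed again later.

\begin{lemma}\label{sums}
(i) $E|Y[N]|^p\asymp_pJ_p(N)$ for $p>0$.

(ii) $(E|Y[N]|^p)^{1/p}\asymp\sup_{2\le k\le p}\frac pk\,(N(z^k)/p)^{1/k}$ for
$p\ge2$.

(iii) If $m\in\mathbb N$ and $N(z>s)\le mN'(z>s/m)$ for all $s>0$, then
\[
P(|Y[N]|>t)\le2m\,P(|Y[N']|>t/m^2),\qquad t>0 .
\]
\end{lemma}

\begin{proof}
(i) Write $Y[N]=Y_1+Y_2$, where $Y_2$ collects the $k$ points larger than $\sigma$.
If $\sigma=0$ then $Y_1=0$. Otherwise
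\[
Ee^{\pm Y_1/\sigma}=\exp N[(\cosh(z/\sigma)-1)1_{z\le\sigma}]\le e,
\]
so $E|Y_1|^p\le C_p\sigma^p$. Next, $|Y_2|^p\le C_p2^{k-1}\sum_{z_i>\sigma}z_i^p$.
Since $2^{k-1}$ counts the subsets of the remaining points, the factorial moment
formula gives
\[
E|Y_2|^p\le C_p\sum_{j\ge0}\frac{N(z>\sigma)^j}{j!}\,N(z^p1_{z>\sigma})
\le eC_pJ_p(N).
\]

For the lower bound, the event $\{k=1,\ Y_1Y_2\ge0\}$ contributes at least
$\frac1{2e}N(z^p1_{z>\sigma})$. This suffices if $\sigma=0$ or $N(z>\sigma)\ge1/2$.
In the remaining case $EY_1^2\ge\sigma^2/2$ and $EY_1^4\le4\sigma^4$. By the
Paley--Zygmund inequality $P(|Y_1|\ge\sigma/2)\ge1/64$, so the event
$\{k=0,\ |Y_1|\ge\sigma/2\}$ contributes at least $c_p\sigma^p$.

(ii) Lata\l a \cite[Corollary 2]{Latala} proved that the $L^p$ norm, $p\ge2$, of a
sum of $n$ independent copies of a symmetric variable $Z$ is comparable, with
absolute constants, to
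\[
\sup\Big\{\frac pk\Big(\frac np\,E|Z|^k\Big)^{1/k}:\ 2\vee\frac pn\le k\le p\Big\}.
\]
If $N$ is finite with bounded support, give $|Z|$ the law $N/n$ on $(0,\infty)$,
put the remaining mass at $0$, and let $n\to\infty$. For general $N$, restrict it
to $[1/j,j]$. Both sides of (ii) increase to their values for $N$ as $j\to\infty$.

(iii) One can take $z_i=\inf\{s>0:N(z>s)\le t_i\}$, where $(t_i)$ is a unit Poisson
process on $\R_+$. In this representation the sum of $m$ independent copies of
$mY[N']$ has larger coefficients than $Y[N]$. By Kahane's contraction principle
\cite{KW}, decreasing the coefficients of a Rademacher series at most doubles its
tail probabilities. A union bound concludes the proof.
\end{proof}

For a window $\Lambda$ let $u_\Lambda=\int_\Lambda u^\xi\,\mu(d\xi)$, which is a
finite sum.

\begin{lemma}\label{capped}
Suppose that $\|u^\xi\|\le R$ on the window $\Lambda$ and that
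$\nu(\|u^\xi\|^21_\Lambda)\le R^2$. If $\varphi$ is odd and vanishes off $\Lambda$,
then for $p>0$
\[
E\big[|\mu(\varphi)|^p;\ \|u_\Lambda\|\le12R\big]\ge c_p\,E|\mu(\varphi)|^p .
\]
\end{lemma}

\begin{proof}
Let $u_1$ be the part of $u_\Lambda$ due to filaments with
$|\varphi|\le\sigma(N_\varphi)$. By oddness $E\|u_1\|^2\le R^2$. In the lower bound
of Lemma \ref{sums}(i), intersect the first event with $\{\|u_1\|\le2R\}$ and the
second with $\{\|u_1\|\le12R\}$. On both events $\|u_\Lambda\|\le12R$. The
probabilities $1/2$ and $1/64$ are replaced by $1/4$ and $1/64-1/144$. Hence the
left side is at least $c_pJ_p(N_\varphi)$.
\end{proof}

\subsection{Velocity fields}

The Poisson velocity field is $u(x)=\mu(u^\xi(x))$. Fix a unit vector $\ee$; by
isotropy its choice is irrelevant. Set
\[
\delta_\eps u=\mu\big(u^\xi(\eps\ee)-u^\xi(0)\big).
\]
We allow $\eps=\infty$, with the convention $u^\xi(\infty\ee)=0$. Thus
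$\delta_\infty u=-u(0)$, and the results also cover the velocity at one point.

Given an inverse temperature $\beta\ge0$, the Gibbs measure in the window $\Lambda$
is
\[
dP_\Lambda^\beta=Z_\Lambda^{-1}\exp\big(-\tfrac\beta2\|u_\Lambda\|^2\big)\,dP .
\]
It contains both the self-energies and the pair interactions. For $\beta<0$ it
cannot be normalized, because a nonzero compound Poisson variable does not have
Gaussian tails.

\section{The structure function}

For $p\in\R$ and a unit vector $\nn$ let
\[
S_p(\eps)=E|\delta_\eps u|^p,\qquad S_p^{\nn}(\eps)=E|\nn\cdot\delta_\eps u|^p .
\]
The choice $\nn=\ee$ gives the longitudinal structure function, and $\nn\perp\ee$
the transverse one.

\subsection{The main results}

Let $\mathcal R=\{\ell\}$ in the short range case and
$\mathcal R=\{\ell,2\ell,4\ell,\dots\}$ in the long range case. For $r\ge\ell$ put
\[
v(r)=r\,(r^2\vee T),\qquad
w(r)=w_\eps(r)=\frac{U\ell\,(r\wedge\sqrt T)(r\wedge\eps)}{r^3}.
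\]
Heuristically, $v(r)$ is the volume of starting points from which the filament
comes within distance $r$ of $0$ or $\eps\ee$, and $w(r)$ is the increment it then
produces. Accordingly we define
\[
\Pi_\eps=\int\sum_{r\in\mathcal R}v(r)\,\delta_{w(r)}\,d\gamma,\qquad
\Phi_\eps(\lambda)=\Pi_\eps(1\wedge\lambda^2z^2),\qquad
\sigma_\eps=\sigma(\Pi_\eps).
\]
The following properties are read off from the formulas:
\begin{equation}\label{dbl}
\begin{gathered}
2\le\frac{v(2r)}{v(r)}\le8,\qquad\frac18\le\frac{w(2r)}{w(r)}\le\frac12,\qquad
\frac{(vw^2)(2r)}{(vw^2)(r)}\le\frac12,\\
w\text{ and }vw^{3/2}\text{ are nonincreasing},\qquad
vw^{1/2}\text{ is nondecreasing}.
\end{gathered}
\end{equation}
In particular, for $k\ge2$ and $R\ge\ell$,
\begin{equation}\label{geom}
\sum_{r\in\mathcal R,\ r\ge R}v(r)w(r)^k\le2v(R)w(R)^k,\qquad
\Gamma_k(\eps)\le\Pi_\eps(z^k)\le2\Gamma_k(\eps).
\end{equation}

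\begin{theorem}\label{main}
Let $0<\eps\le\infty$. The increment $\delta_\eps u$ exists if and only if
$\Phi_\eps(1)<\infty$. Assume this, and let $(\mathcal S_p,d)$ be either
$(S_p(\eps),3)$ or $(S_p^{\nn}(\eps),1)$ with any unit vector $\nn$.

(a) For every $p>0$,
\[
\mathcal S_p\asymp_p\sigma_\eps^p+\Pi_\eps(z^p1_{z>\sigma_\eps}).
\]

(b) For $p\ge2$, with constants independent of $p$,
\[
\mathcal S_p^{1/p}\asymp\sup_{2\le k\le p}p^{1-1/k}\,
\gamma\Big[U^k\Big(\frac{\ell\wedge\eps}\ell\Big)^k
\Big(1\wedge\frac T{k\ell^2}\Big)^{k/2}\ell T\Big]^{1/k}.
\]
In particular $\mathcal S_p\asymp_p\Gamma_p(\eps)+\Gamma_2(\eps)^{p/2}$.

(c) $\mathcal S_p=\infty$ for $p\le-d$. For $-d<p<0$,
\[
c_p\int_0^\infty e^{-C\Phi_\eps(\lambda)}\frac{d\lambda}{\lambda^{1+p}}
\le\mathcal S_p\le
C_p\int_0^\infty e^{-c\Phi_\eps(\lambda)}\frac{d\lambda}{\lambda^{1+p}} .
\]

(d) In the long range case, $\mathcal S_p\asymp_p\sigma_\eps^p$ for all $-d<p<1/2$.
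\end{theorem}

This is deduced from a statement on the law of the increment. Put
$\psi(x)=x+x^2\ell^2/T$ and define a measure $\Pi^*_\eps$ by
\[
\Pi_\eps^*(z>s)=\gamma\Big[\sum_{r\in\mathcal R}v(r)\,e^{-\psi(s/w(r))}\Big].
\]

\begin{theorem}\label{law}
Assume $\Phi_\eps(1)<\infty$. For all $k\in\R^3$,
\[
-\log Ee^{ik\cdot\delta_\eps u}\asymp\Phi_\eps(|k|).
\]
For all $t>0$ and all unit vectors $\nn$, with $Y=Y[\Pi_\eps^*]$,
\[
c\,P(|Y|>Ct)\le P(|\nn\cdot\delta_\eps u|>t)\le P(|\delta_\eps u|>t)
\le C\,P(|Y|>ct).
\]
\end{theorem}

\begin{theorem}\label{gibbs}
Assume $\gamma(U^p\ell T)<\infty$ for all $p\ge2$, and let $\beta\ge0$. As
$\Lambda\uparrow\Xi$, the finite dimensional laws of $u_\Lambda$ under
$P_\Lambda^\beta$ converge, with their moments of positive order, to those of a
homogeneous isotropic field which does not depend on the windows. Its structure
functions satisfy
\[
c_{p,\beta,\gamma}\,S_p(\eps)\le S_p^{\beta,\nn}(\eps)\le S_p^\beta(\eps)
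\le C_p\,S_p(\eps)
\]
for all $p>0$, $0<\eps\le1$ and all unit vectors $\nn$. Here
$c_{p,\beta,\gamma}>0$ depends only on $p,\beta,\gamma,\rho$.
\end{theorem}

The proofs occupy Sections \ref{sec:proof}--\ref{sec:aux}.

\begin{remark}\label{counter}\rm
Take $U=\ell$, $T=\ell^2$ and $d\gamma=\ell^{-5}d\ell$ on $(0,1]$. For $p>1$ we have
$\gamma(U^p\ell T)=1/(p-1)$ and $\Gamma_p(\eps)\asymp_p\eps^{p-1}$ for $\eps\le1$.
By (\ref{ros}), $S_4(\eps)\asymp\eps^2$, whereas (\ref{old}) would give
$O(\eps^3)$. The discrepancy comes from the inequality
$\nu(|\varphi|^k)\le\nu(|\varphi|^p)^{k/p}$ in the proof of \cite[Lemma 2]{FG},
which fails for an infinite measure $\nu$.
\end{remark}

\subsection{Example: the multifractal model}

Let $\theta$ be a probability measure with compact support $I\subset(0,\infty)$.
Let $a,b$ be continuous functions on $I$ with $0\le a\le2$ and $D:=b-a+1\le3$. As
in \cite{FG}, let $\gamma$ be the image of $\ell^{-b(h)}d\ell\,\theta(dh)$,
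$0<\ell\le1$, under $U=\ell^h$, $T=\ell^{a(h)}$. Since
$\gamma(U^p\ell T)\le1/\zeta_p^{\rm PF}$, all three theorems apply. Define
\[
\kappa=\max\Big\{0,\,D-2,\,\frac{b-1}3\Big\},\quad
q=h+1-2\kappa+\max\Big\{\kappa,\frac a2\Big\},\quad
h_*=1\wedge\min_I\frac q\kappa ,
\]
with $q/0=\infty$. Note that $0\le\kappa\le1$ and $q\ge h$.

\begin{corollary}
The limit $\zeta_p=\lim_{\eps\to0}\log S_p(\eps)/\log\eps$ exists for every $p>0$,
and
\[
\zeta_p=\min(p,\zeta_p^{\rm PF})\ \text{ (short range)},\qquad
\zeta_p=\min(h_*p,\zeta_p^{\rm PF})\ \text{ (long range)}.
\]
The same holds for every component and for every $\beta\ge0$. For the long range
Poisson field, moreover, $\zeta_p=h_*p$ when $-3<p<0$.
\end{corollary}

\begin{proof}
With respect to $\theta(dh)\,d\ell/\ell$, the atom $w(r)$ of $\Pi_\eps$ has weight
\[
n(r)=\ell^{1-b}v(r)=\max(\ell^{1-b}r^3,\ell^{2-D}r).
\]
We have $n(\ell)=\ell^{3-D}$ and $w_\infty(\ell)=\ell^h$. At $R=\ell^\kappa$ we have
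$w_\infty(R)=\ell^q$ and $n(R)\le1$, with equality if $\kappa>0$.

\emph{Lower bounds on $S_p$.} We use Theorem \ref{main}(a) and (\ref{Jlow}). The
atoms with $r=\ell\in[1/2,1]$ give $S_p\ge\eps^{p+o(1)}$. Now restrict $h$ to a
neighbourhood of a point $h_0\in I$, let $\eps\to0$, and then shrink the
neighbourhood. The atoms with $r=\ell\in[\eps/2,\eps]$ give
$S_p\ge\eps^{h_0p+3-D(h_0)+o(1)}$. In the long range case, if
$\kappa_0=\kappa(h_0)>0$, the atoms with
$\eps^{1/\kappa_0}/2\le\ell\le\eps^{1/\kappa_0}$ and $\eps\le r<2\eps$ give
$S_p\ge\eps^{pq(h_0)/\kappa_0+o(1)}$.

\emph{Upper bounds.} Fix $0<\alpha<1$ with $p\alpha<\zeta_p^{\rm PF}$, and with
$\alpha<h_*$ in the long range case. It suffices to show
$S_p=O(\eps^{p\alpha})$. Note that $w_\eps(r)\le\eps^\alpha g(r)$, where
$g(r)=r^{-\alpha}w_\infty(r)$. Since $D\le3$, the ratio $\zeta_k^{\rm PF}/k$ is
nonincreasing, so $\Gamma_k=O(\eps^{k\alpha})$ for $0<k\le p$. By (\ref{ros}) this
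settles $p\ge2$.

For $p<2$ we have
\[
E|Y[N]|^p\le E\Big(\sum z_i^2\Big)^{p/2}\le\min\{N(z^p),N(z^2)^{p/2}\}.
\]
This settles the short range case, where $\Pi_\eps(z^p)=\Gamma_p$. In the long
range case split $\Pi_\eps=\Pi'+\Pi''$ according to $r\le R$ or $r>R$. By
compactness there is $\eta>0$ with $p(q-\alpha\kappa)\ge\eta$ on $I$ and
$\zeta_p^{\rm PF}-p\alpha\ge\eta$. Then $ng^p\le\ell^\eta$ at $r=\ell$ and at $r=R$.
As a function of $r$, $ng^p$ is a multiple of
$r^{3-2p-\alpha p}(r\wedge\sqrt T)^{p-2}$, whose logarithm is convex in $\log r$.
So $ng^p\le\ell^\eta$ on $[\ell,R]$. Using (\ref{geom}) for $\Pi''$, we get
\[
\Pi'(z^p)\le\eps^{p\alpha}\int_0^1\ell^\eta\log_2\frac2\ell\,\frac{d\ell}\ell,\qquad
\Pi''(z^2)\le2\eps^{2\alpha}\int_0^1\ell^{2\eta/p}\frac{d\ell}\ell ,
\]
as required.

Finally, $\zeta_p^{\rm PF}/p\to\inf\{h:D(h)=3\}$ as $p\downarrow0$. This infimum is
at least $h_*$, because $q/\kappa=h$ when $D=3$. Theorem \ref{main}(d) for small
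$p>0$ thus gives $\sigma_\eps=\eps^{h_*+o(1)}$, and then it gives the exponents of
negative order.
\end{proof}

\begin{remark}\rm
For $a\equiv2$ one finds $h_*=1\wedge(3/p_c-2)$, where $p_c=\max_ID/(h+2)$, assumed
positive, solves $\zeta_p^{\rm PF}+2p=3$. With the She--Leveque spectrum
$p_c\approx1.27$. The long range field then obeys the She--Leveque law for
$p\ge p_c$ and violates it for every $0<p<p_c$. The choice $I=\{1/3\}$, $a=0$,
$D=8/3$ gives $\zeta_p=\min(p,(p+1)/3)$, so the number $1/2$ in Theorem
\ref{main}(d) cannot be increased.
\end{remark}

\begin{remark}\rm
Two realizations of K41 with $I=\{1/3\}$ are given in \cite{FG}: blobs,
$(a,b)=(2,4)$, and long thin filaments, $(a,b)=(0,2)$. Theorem \ref{main}(b), with
$k$ of order $\log p$, distinguishes them. For $p\ge2$ and $\eps\le1$, blobs have
$S_p^{1/p}\asymp\eps^{1/3}p/\sqrt{\log p}$. Long filaments have
$S_p^{1/p}\asymp\eps^{1/3}p$ as long as $\log p\le\eps^{-2}$.
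\end{remark}

\begin{remark}\label{neg}\rm
In the short range K41 examples $\Phi_\eps(\lambda)$ grows like $\log\lambda$. By
Theorem \ref{main}(c), a given moment of order $p\in(-d,0)$ is finite for the
measure $t\gamma$ when $t$ is large, and infinite when $t$ is small. The
sensitivity of (c) to constants is therefore a property of the model.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{law}}\label{sec:proof}

Fix $U,\ell,T,\eps,\nn$. The contribution of one filament to
$\nn\cdot\delta_\eps u$ is
\[
M=\int_0^TA(X_t)\cdot dX_t,\qquad
A(y)=\frac U{\ell^2}\,\nn\times\big(K_\ell(y)-K_\ell(y-\eps\ee)\big).
\]
The field $A$ is Lipschitz and divergence free. Put $m(r)=U\ell(r\wedge\eps)/r^3$,
so that
\[
w(\ell)=\ell\,m(\ell),\qquad v(\ell)=\ell T,\qquad v(r)w(r)^2=Tr^3m(r)^2 .
\]
We shall compare the distribution of $M$ under $\W$ with
\[
\phi(\lambda)=\sum_{r\in\mathcal R}v(r)\big(1\wedge\lambda^2w(r)^2\big),\qquad
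\phi^*(s)=\sum_{r\in\mathcal R}v(r)e^{-\psi(s/w(r))}.
\]
For $0<s<w(\ell)$ let $r_s$ be the largest $r\in\mathcal R$ with $w(r)>s$. In the
long range case $w(r_s)\le8s$. By (\ref{dbl}), together with $\psi(1)\le2$ and
$\psi'\ge1$, each sum is comparable with one of its terms:
\begin{equation}\label{phi}
\begin{array}{lll}
\phi(1/s)\asymp v(r_s),&\phi^*(s)\asymp v(r_s)&\text{if }s<w(\ell),\\[3pt]
\phi(1/s)\asymp v(\ell)w(\ell)^2/s^2,\quad&
\phi^*(s)\asymp v(\ell)e^{-\psi(s/w(\ell))}\quad&\text{if }s\ge w(\ell).
\end{array}
\end{equation}
Let $\mathcal U_r$ be the closed $r$-neighbourhood of $\{0,\eps\ee\}$, or of
$\{0\}$ if $\eps=\infty$. Let $\mathcal E_r$ be the event that the path meets
$\mathcal U_r$.

\begin{lemma}\label{kernel}
(i) We have $\|A\|_\infty\le Cm(\ell)$, $\|A\|^2\le C\ell^3m(\ell)^2$, and
$\int_{\mathcal U_r^c}|A|^2\le Cr^3m(r)^2$ for $r\ge\ell$. In the short range case
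$A=0$ off $\mathcal U_\ell$.

(ii) There are a ball $B$ and a finite set $\mathcal F\subset C_c^\infty(B;\R^3)$,
depending only on $\rho$ and $\ee$, with the following property. For every
$r\in\mathcal R$, the field $A^{(r)}(y)=A(ry)/m(r)$ satisfies $|A^{(r)}|\le C$ on
$B$, and $\int A^{(r)}\cdot\curl f\ge1$ for some $f\in\mathcal F$.
\end{lemma}

\begin{proof}
(i) Let $s=\ell\vee\operatorname{dist}(y,\{0,\eps\ee\})$. Then $|A(y)|\le Cm(s)$.
This follows from the first bound in (\ref{K}) if $\eps\ge s/2$, and from the second
if $\eps<s/2$. Now integrate, using $m(s)\le m(r)(r/s)^2$ for $s\ge r$.

(ii) For $0<\delta<\infty$ let
\[
A_{\delta,\nn}=\frac{\nn\times(K-K(\cdot-\delta\ee))}{1\wedge\delta},\qquad
A_{0,\nn}=\nn\times\partial_\ee K,\qquad A_{\infty,\nn}=\nn\times K .
\]
These fields are uniformly bounded. As distributions they depend continuously on
$(\delta,\nn)$ in the compact set $[0,\infty]\times S^2$. Let $O=\R^3$ in the short
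range case and $O=B(-2\ee,1)$ in the long range case. Since $K$ is homogeneous
outside the unit ball, $A^{(r)}=A_{\eps/r,\nn}$ on $O$ for all $r\in\mathcal R$. We
claim that $\curl A_{\delta,\nn}$ never vanishes identically on $O$.

In the short range case, the Fourier transform of $A_{\delta,\nn}$ is
$\hat\rho(k)\,\nn\times k$ times a scalar function which is a.e.\ nonzero. Since
$\hat\rho\not\equiv0$, $A_{\delta,\nn}$ is a nonzero divergence free field in $L^2$.
Hence its curl is not zero.

In the long range case put $K_0(y)=y/|y|^3$. On $O$, the curl is a nonzero multiple
of $\partial_\nn(K_0-K_0(\cdot-\delta\ee))$, or of $\partial_\nn\partial_\ee K_0$ if
$\delta=0$, or of $\partial_\nn K_0$ if $\delta=\infty$. Each of these fields is real
analytic away from at most two points and is unbounded near $0$. So it cannot
vanish on $O$, and the claim is proved.

Thus each $(\delta,\nn)$ admits $f\in C_c^\infty(O;\R^3)$ with
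$\int A_{\delta,\nn}\cdot\curl f>1$. By continuity and compactness, finitely many
$f$ suffice. Take $B=O$ in the long range case, and a ball containing their supports
in the short range case.
\end{proof}

The results of Section \ref{sec:aux} are applied through Brownian scaling. It
replaces $\W$ by $r^3\W$, and $M$ by
\begin{equation}\label{scale}
r\,m(r)\int_0^{T/r^2}A^{(r)}(X_t)\cdot dX_t .
\end{equation}

\subsection{Upper bound}

\begin{lemma}\label{up}
For all $\lambda,s>0$,
\[
\W(1\wedge\lambda^2M^2)\le C\phi(\lambda),\qquad\W(|M|>Cs)\le C\phi^*(s).
\]
\end{lemma}

\begin{proof}
Off $\mathcal E_r$, $M$ coincides with the integral of $A1_{\mathcal U_r^c}$. Hence
Lemma \ref{sausage}, It\^o's isometry and Lemma \ref{kernel}(i) give, for
$r\ge\ell$,
\begin{equation}\label{far}
\begin{gathered}
\W(\mathcal E_r)\le Cv(r),\qquad\W(M^2;\mathcal E_r^c)\le Cv(r)w(r)^2,\\
\W(M^2)\le Cv(\ell)w(\ell)^2 .
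\end{gathered}
\end{equation}
Let $s=1/\lambda$, and recall (\ref{phi}). If $s\ge w(\ell)$, the first claim
follows from the last bound in (\ref{far}). The second follows from Lemma
\ref{tails}(i), applied to $A^{(\ell)}$ with $x=s/w(\ell)$.

If $s<w(\ell)$, both claims follow from $\W(1\wedge M^2/s^2)\le Cv(r_s)$. In the long
range case this is (\ref{far}) with $r=r_s$, since $w(r_s)\le8s$. In the short range
case it holds because $M=0$ off $\mathcal E_\ell$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{low}
For all $\lambda,s>0$,
\[
\W(1-\cos\lambda M)\ge c\,\phi(\lambda),\qquad\W(|M|>cs)\ge c\,\phi^*(s).
\]
Moreover there are constants $c_0,C_0$ such that, for all $r\in\mathcal R$,
\begin{equation}\label{loc}
\W\big(|M|>c_0w(r),\ \mathcal E_{C_0r}\big)\ge c\,v(r).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{kernel}(ii), Lemma \ref{magnetic} and (\ref{scale}), for every
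$r\in\mathcal R$
\[
\W(1-\cos\lambda M)\ge cr^3\min\Big(1\vee\frac T{r^2},\ \lambda^2m(r)^2T\Big)
=c\,v(r)\big(1\wedge\lambda^2w(r)^2\big).
\]
By (\ref{phi}) this is the first claim.

Take $\lambda=1/w(r)$ and use $1-\cos x\le2(1\wedge x^2)$. With $0<c_0<1$ and
$s=c_0w(r)$ we obtain
\[
c\,v(r)\le\W(|M|>s,\ \mathcal E_{C_0r})
+c_0^2\,\W\Big(1\wedge\frac{M^2}{s^2}\Big)
+\frac{\W(M^2;\mathcal E_{C_0r}^c)}{w(r)^2}.
\]
Since $r_s\ge r$ and $vw^{3/2}$ is nonincreasing, $v(r_s)\le c_0^{-3/2}v(r)$. By Lemma
\ref{up} the second term is at most $Cc_0^{1/2}v(r)$. By (\ref{far}) and (\ref{dbl}),
the third is at most $Cv(r)/C_0$ when $C_0$ is a power of $2$. A small $c_0$ and a
large $C_0$ give (\ref{loc}).

For $s<w(\ell)$, the second claim follows from (\ref{loc}) with $r=r_s$. For
$s\ge w(\ell)$ it follows from Lemma \ref{tails}(ii) applied to $A^{(\ell)}$, because
$C\psi(x/C)\le\psi(x)$ for $C\ge1$.
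\end{proof}

\subsection{Summation over the filaments}

\noindent\textsc{Proof of Theorem \ref{law}. }
Integrate Lemmas \ref{up} and \ref{low} with respect to $\gamma$. This gives
\begin{equation}\label{both}
\nu(1-\cos\lambda M)\asymp\nu(1\wedge\lambda^2M^2)\asymp\Phi_\eps(\lambda)
\end{equation}
and $c\,\Pi_\eps^*(z>Cs)\le\nu(|M|>s)\le C\,\Pi_\eps^*(z>cs)$. Now apply (\ref{LK})
and Lemma \ref{sums}(iii). For $|\delta_\eps u|$, sum over three orthogonal
directions. \hfill$\square$

\medskip\noindent\textsc{Proof of Theorem \ref{main}. }
The criterion for existence is contained in (\ref{both}), which holds for every
$\gamma$. By Theorem \ref{law}, for $p>0$ the ratio of $\mathcal S_p$ to
$E|Y[\Pi_\eps^*]|^p$ lies between $c^{1+p}$ and $C^{1+p}$. We can write
\[
Y[\Pi_\eps]=\sum\pm z_i,\qquad Y[\Pi_\eps^*]=\sum\pm z_i\eta_i .
\]
Here, given the points and their parameters $(U,\ell,T)$, the $\eta_i$ are
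independent and $P(\eta_i>x)=e^{-\psi(x)}$. Thus $\psi(\eta_i)$ is a standard
exponential variable $\mathsf E$, and $\eta_i$ is within a factor $2$ of
$\mathsf E\wedge(\mathsf ET/\ell^2)^{1/2}$. Consequently
\begin{equation}\label{eta}
(E\eta_i^k)^{1/k}\asymp k\Big(1\wedge\frac T{k\ell^2}\Big)^{1/2},\qquad k\ge2 .
\end{equation}

(a) By (\ref{eta}) and $T\ge\ell^2$, the variables $\pm\eta_i$ have variances bounded
below and moments of each order bounded above. Khinchine's inequality therefore
applies to both sums, and both have conditional $p$-th moment
$\asymp_p(\sum z_i^2)^{p/2}$. Apply Lemma \ref{sums}(i) to $\Pi_\eps$.

(b) Apply Lemma \ref{sums}(ii) to $\Pi_\eps^*$, and evaluate $\Pi_\eps^*(z^k)$ by
(\ref{eta}) and (\ref{geom}). For fixed $p$ we have
$1/p\le1\wedge T/(k\ell^2)\le1$, and
$\Gamma_k^{1/k}\le\Gamma_2^{1/2}\vee\Gamma_p^{1/p}$ by H\"older's inequality. This
gives the last assertion.

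(c) For $p<0$ one has $|y|^p=c_p\int_0^\infty t^{-1-p/2}e^{-t|y|^2/2}dt$. Let $Y$ be
a random vector in $\R^d$ with positive characteristic function $\chi$. Writing the
Gaussian as a Fourier integral and using Tonelli's theorem,
\[
E|Y|^p=c_{p,d}\int_{\R^d}\chi(k)\int_0^\infty t^{-1-(p+d)/2}e^{-|k|^2/2t}\,dt\,dk .
\]
The inner integral is infinite if $p\le-d$, and a multiple of $|k|^{-p-d}$ otherwise.
Insert the first estimate of Theorem \ref{law}.

(d) In the long range case $w(r_s)\asymp s$. By (\ref{phi}),
$\lambda^{-1/2}\phi(\lambda)$ is comparable with
$(\lambda w(\ell))^{3/2}(vw^{1/2})(\ell)$ for $\lambda w(\ell)\le1$, and with
$(vw^{1/2})(r_{1/\lambda})$ for larger $\lambda$. By (\ref{dbl}) these expressions
define a nondecreasing function of $\lambda$. Hence
\[
\Phi_\eps(t\lambda)\ge c\sqrt t\,\Phi_\eps(\lambda),\qquad t\ge1 .
\]
It follows that $\sigma_\eps>0$ and $\Phi_\eps(1/\sigma_\eps)=1$. Therefore
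$\Phi_\eps(\lambda)\ge c\sqrt{\lambda\sigma_\eps}$ for $\lambda\ge1/\sigma_\eps$, and
$\Phi_\eps(\lambda)\le C\sqrt{\lambda\sigma_\eps}$ for $\lambda\le1/\sigma_\eps$. For
$p<0$ insert these bounds in (c). For $0<p<1/2$ use (a) and
$\Pi_\eps(z>s)\le\Phi_\eps(1/s)\le C\sqrt{\sigma_\eps/s}$, valid for
$s\ge\sigma_\eps$. \hfill$\square$

\section{Proof of Theorem \ref{gibbs}}

\subsection{Upper bound and infinite volume limit}

We use the sine-Gordon transformation, as in \cite{FP}. Let $\G$ be the centred
linear Gaussian process on $L^2(\R^3;\R^3)$ with $E\G(f)^2=\beta\|f\|^2$,
independent of $\mu$. For bounded odd real $\varphi$ and $f\in L^2$,
\begin{equation}\label{SG}
E\big[e^{\mu(\varphi1_\Lambda)-\beta\|u_\Lambda+f\|^2/2}\big]
=E\Big[e^{i\G(f)}\exp\int_\Lambda\big(e^{\varphi+i\G(u^\xi)}-1\big)d\nu\Big].
\end{equation}
For $\varphi=0$, oddness reduces the last exponential to the positive weight
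$\exp\int_\Lambda(\cos\G(u^\xi)-1)d\nu$. Its mean is $Z_\Lambda$, so $Z_\Lambda$
decreases as $\Lambda$ grows. Let $\langle\cdot\rangle_\Lambda$ denote the normalized
average with this weight. Then
\[
\chi_\Lambda(f):=Z_\Lambda^{-1}Ee^{-\beta\|u_\Lambda+f\|^2/2}
=\langle\cos\G(f)\rangle_\Lambda\in(0,1].
\]
We need three consequences.

First, by Mecke's formula the correlation functions of $P_\Lambda^\beta$ on
$\Lambda$, relative to $\nu$, are $\chi_\Lambda(u^{\xi_1}+\dots+u^{\xi_k})\le1$.

Second,
$E_\Lambda^\beta e^{\beta\langle u_\Lambda,f\rangle}
=e^{\beta\|f\|^2/2}\chi_\Lambda(-f)\le e^{\beta\|f\|^2/2}$ for every $f$. Hence
\begin{equation}\label{dom}
P_\Lambda^\beta\big(\beta\langle u_\Lambda,f\rangle>2\sqrt\beta\,\|f\|\big)\le e^{-2}.
\end{equation}

Third, the real part of the integral in (\ref{SG}) is
$\int_\Lambda(\cosh\varphi\cos\G(u^\xi)-1)d\nu$, and the integrand is at most
$(\cosh\varphi-1)+(\cos\G(u^\xi)-1)$. Hence
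\[
E_\Lambda^\beta e^{\mu(\varphi1_\Lambda)}\le\exp\nu(\cosh\varphi-1).
\]

The upper bound in Lemma \ref{sums}(i) used only the first and third properties.
Thus, for all odd $\varphi$ such that $\mu(\varphi)$ exists, and all $p>0$,
\begin{equation}\label{gup}
E_\Lambda^\beta|\mu(\varphi1_\Lambda)|^p\le C_pJ_p(N_\varphi)
\le C_p'E|\mu(\varphi)|^p .
\end{equation}

Next, $\chi_\Lambda(f)$ increases with $\Lambda$, by Ginibre's argument
\cite{Ginibre}, which we recall. For $\Lambda\subset\Lambda'$, form the weight with
the measure $\nu_t=(1_\Lambda+t1_{\Lambda'\setminus\Lambda})\nu$. The $t$-derivative
of $\langle\cos\G(f)\rangle$ is an integral of covariances of $\cos\G(f)$ and
$\cos\G(f')$, $f'\in L^2$. Write two independent copies of $\G$ as $\G_1\pm\G_2$,
with $\G_1,\G_2$ independent and identically distributed. Each covariance is then a
positive multiple of
\[
E\Big[\prod_{i=1,2}\sin\G_i(f)\sin\G_i(f')\
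\exp\Big(2\int\cos\G_1(u^\xi)\cos\G_2(u^\xi)\,d\nu_t\Big)\Big].
\]
Expanding the exponential gives integrals of squares, which proves the monotonicity.

For any fixed window $\Lambda'$ we have
$\chi_\Lambda\ge\chi_{\Lambda\cap\Lambda'}\to\chi_{\Lambda'}$ as $\Lambda\uparrow\Xi$.
So $\chi_\Lambda$ converges to $\sup_{\Lambda'}\chi_{\Lambda'}$, whatever the sequence
of windows. If $\varphi$ is supported in a window, then
\[
E_\Lambda^\beta e^{i\mu(\varphi1_\Lambda)}=\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}
\prod_{j=1}^k(e^{i\varphi(\xi_j)}-1)\,
\chi_\Lambda(u^{\xi_1}+\dots+u^{\xi_k})\,d\nu^{\otimes k}
\]
converges by dominated convergence. By (\ref{gup}) with $p=2$, the convergence
extends to all odd $\varphi\in L^2(\nu)$.

Take $\varphi=\sum_jk_j\cdot u^\xi(x_j)$. By Theorem \ref{main}(b) with
$\eps=\infty$, the right side of (\ref{gup}) is finite for every $p$. So the finite
dimensional laws converge together with their moments. The limit is homogeneous and
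isotropic, since rigid motions preserve $\nu$ and the energy and merely change the
windows. The upper bound of the theorem is (\ref{gup}).

\subsection{Lower bound}

In this subsection constants may depend on $p,\beta,\gamma$, but not on $\eps\le1$,
$\nn$ or $\Lambda$. We show that a fixed set of filaments of finite total energy
already produces the full order of $S_p$.

\emph{Step 1: discarding distant and energetic filaments.} Choose $E_0\ge1$ with
$\gamma(U^2\ell T\le E_0)>0$. Split $\Pi_\eps=\Pi^0+\Pi^1$, where $\Pi^0$ is the part
with $U^2\ell T\le E_0$ and $r\le1$. Since $w(\ell)\ge U\eps$, (\ref{Jlow}) gives
$E|Y[\Pi^0]|^p\ge c\eps^p$.

For $k\ge2$ we have $v(1)w(1)^k\le\eps^kU^k\ell T$. If $U^2\ell T>E_0$, then
$1/\ell\le U^2$, so $v(\ell)w(\ell)^k\le\eps^kU^{3k}\ell T$. By (\ref{geom}),
\[
\Pi^1(z^k)\le2\eps^k\,\gamma[(U^k+U^{3k})\ell T].
\]
Lemma \ref{sums}(ii), with Jensen's inequality if $p<2$, gives
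$E|Y[\Pi^1]|^p\le C\eps^p$. By Theorem \ref{main}(a) we conclude that
$S_p(\eps)\le CE|Y[\Pi^0]|^p$.

\emph{Step 2: localization.} Let $R\ge C_0+1$. Consider the reversal invariant set
\[
\Xi_0=\Big\{\xi:\ \|u^\xi\|\le R,\ \max_t|X_t|\le2R\Big\}.
\]
By (\ref{energy}), $\nu(\|u^\xi\|^21_{\Xi_0})\le CR^3\gamma(U^2\ell T)<\infty$.

Let $\mathcal B$ be the event that $\|u^\xi\|$ or the diameter of the path exceeds
$R$. It depends only on $X-X_0$, and $\W_0(\mathcal B)\le C/R^2$ when
$U^2\ell T\le E_0$. By Lemma \ref{sausage},
$\W(\mathcal E_{C_0r}\cap\mathcal B)\le Cv(r)/R$. For $r\le1$, the filaments in
$\mathcal E_{C_0r}\setminus\mathcal B$ belong to $\Xi_0$. Fix $R$ large. Then
(\ref{loc}) gives
\[
\W(|M|>c_0w(r),\ \xi\in\Xi_0)\ge c\,v(r)
\]
for all the atoms of $\Pi^0$. Given $s>0$, apply this to the largest $r\in\mathcal R$
with $r\le1$ and $w(r)>s$, if there is one. Since $v$ grows geometrically, we get
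$\nu(|M|>c_0s,\ \Xi_0)\ge c\,\Pi^0(z>s)$. By Lemma \ref{sums}(iii) and Step 1,
\begin{equation}\label{core}
E|\mu(M1_{\Xi_0})|^p\ge c\,S_p(\eps).
\end{equation}

\emph{Step 3: the interaction.} Put $\Lambda_0=\Lambda\cap\Xi_0$ and
$\Lambda_1=\Lambda\setminus\Xi_0$. Let $u_i=u_{\Lambda_i}$ and
$Y_i=\mu(M1_{\Lambda_i})$. Since $Z_\Lambda\le Z_{\Lambda_1}$,
\[
E_\Lambda^\beta|Y_0+Y_1|^p\ge E_{\Lambda_1}^\beta\Big[|Y_0+Y_1|^p\,
e^{-\beta\langle u_0,u_1\rangle-\beta\|u_0\|^2/2}\Big].
\]
Under $P_{\Lambda_1}^\beta$ the filaments of $\Lambda_0$ are Poisson and independent
of those of $\Lambda_1$. Condition on them. Reversing all the filaments of
$\Lambda_1$ shows that $Y_0Y_1\ge0$ with probability at least $1/2$. By (\ref{dom}),
with probability at least $1/2-e^{-2}>1/3$ we have both $Y_0Y_1\ge0$ and
$\beta\langle u_0,u_1\rangle\le2\sqrt\beta\|u_0\|$. Therefore
\[
E_\Lambda^\beta|Y_0+Y_1|^p\ge\tfrac13E\Big[|Y_0|^p
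e^{-2\sqrt\beta\|u_0\|-\beta\|u_0\|^2/2}\Big]\ge c\,E|Y_0|^p .
\]
The last inequality is Lemma \ref{capped}, whose hypotheses hold on $\Lambda_0$ with
a bound independent of $\Lambda$. Let $\Lambda\uparrow\Xi$. Fatou's lemma and
(\ref{core}) complete the proof. \hfill$\square$

\section{Auxiliary results on Brownian line integrals}\label{sec:aux}

This section does not depend on the previous ones. Here $T>0$ is arbitrary,
$A\in L^2(\R^3;\R^3)$ is any bounded, Lipschitz, divergence free field, and
$M_t=\int_0^tA(X_s)\cdot dX_s$. We begin with a standard bound on the Wiener sausage.

\begin{lemma}\label{sausage}
If the event $\mathcal B$ depends only on $X-X_0$, then for $y\in\R^3$ and $r>0$
\[
\W\Big(\mathcal B,\ \min_{t\le T}|X_t-y|\le r\Big)
\le Cr(r^2\vee T)\,\W_0(\mathcal B)^{1/2}.
\]
\end{lemma}

\begin{proof}
The left side is $\W_0(V_r1_{\mathcal B})$, where $V_r$ is the volume of the
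$r$-neighbourhood of the path. Cover $[0,T]$ by $\lceil T/r^2\rceil$ intervals of
length $r^2$. By scaling, each contributes to $V_r$ a term of $L^2$ norm at most
$Cr^3$. Apply the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

The next lemma is the main estimate. Its last step is a magnetic Hardy inequality in
the spirit of \cite{LW}. We need a version which is uniform in the strength of the
field and uses no bound on $\nabla A$.

\begin{lemma}\label{magnetic}
Let $B$ be a ball and $f\in C_c^\infty(B;\R^3)$. Suppose that $|A|\le L$ on $B$ and
$\int A\cdot\curl f\ge1$. Then for all $\lambda,T>0$
\[
\W(1-\cos\lambda M_T)\ge c\min(1\vee T,\ \lambda^2T),
\]
where $c$ depends only on $B,f,L$.
\end{lemma}

\begin{proof}
\emph{Step 1: an energy identity.} Let $\nabla_\lambda=\nabla+i\lambda A$ and
$V=\frac12\lambda^2|A|^2\in L^1\cap L^2$. The operator
$\mathcal H=-\frac12\nabla_\lambda^2$ is self-adjoint and nonnegative on $H^2(\R^3)$.
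Since $\operatorname{div}A=0$, the Feynman--Kac--It\^o formula \cite{Simon} reads
\[
e^{-t\mathcal H}V(x)=\W_x[e^{i\lambda M_t}V(X_t)].
\]
Put $g_t(x)=\W_xe^{i\lambda M_t}$. By It\^o's formula,
\[
h_t:=1-g_t=\int_0^te^{-s\mathcal H}V\,ds .
\]
Hence $h_t\in L^1\cap H^2$ and $\partial_th=V-\mathcal Hh$. By the spectral theorem,
$\|h_t\|$ is nondecreasing in $t$.

Let $F(t)=\W(1-\cos\lambda M_t)=\operatorname{Re}\int h_t$. Time reversal gives
$\int e^{-t\mathcal H}V=\int V\bar g_t$, so
$F'=\int V-\operatorname{Re}\langle V,h\rangle$. Using $\int A\cdot\nabla h=0$,
\begin{align*}
\|\nabla_\lambda g_t\|^2=\|i\lambda A-\nabla_\lambda h_t\|^2
&=2\int V-4\operatorname{Re}\langle V,h_t\rangle+2\langle h_t,\mathcal Hh_t\rangle\\
&=\frac d{dt}\big(2F(t)-\|h_t\|^2\big).
\end{align*}
Thus $2F(T)=\|h_T\|^2+\int_0^T\|\nabla_\lambda g_t\|^2dt$. For some $t\le T$, the
function $g=g_t$ therefore satisfies
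\begin{equation}\label{var}
\|1-g\|^2+T\eta^2\le2F(T),\qquad\eta:=\|\nabla_\lambda g\| .
\end{equation}

\emph{Step 2: the bound for $T\le1$.} Let $j=\curl f$. Since
$\int j\cdot\nabla g=0$,
\[
i\lambda\int A\cdot j=\int j\cdot\nabla_\lambda g+i\lambda\int(1-g)A\cdot j .
\]
By (\ref{var}), $\lambda\le C\sqrt{F(T)}\,(T^{-1/2}+\lambda)$. Hence
$F(T)\ge c\min(1,\lambda^2T)$.

\emph{Step 3: the bound for $T\ge1$.} Let $G=\|g\|_{L^2(B)}$. We have
\begin{gather*}
\lambda|g|^2A=\operatorname{Im}(\bar g\nabla_\lambda g)
-\operatorname{Im}(\bar g\nabla g),\\
\curl\operatorname{Im}(\bar g\nabla g)=\operatorname{Im}(\nabla\bar g\times\nabla g).
\end{gather*}
Substituting $\nabla g=\nabla_\lambda g-i\lambda Ag$ and using $A\times A=0$,
\[
|\nabla\bar g\times\nabla g|\le|\nabla_\lambda g|^2
+2\lambda|A|\,|g|\,|\nabla_\lambda g| .
\]
Integrate the first identity against $j=\curl f$, moving the curl onto the last term.
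This gives
\[
\lambda\Big|\int|g|^2A\cdot j\Big|\le C(G\eta+\eta^2+\lambda G\eta).
\]
By the diamagnetic inequality $|\nabla|g||\le|\nabla_\lambda g|$ and Poincar\'e's
inequality, $|g|^2$ differs from its mean $G^2/|B|$ by at most $CG\eta$ in $L^1(B)$.
Since $\int A\cdot j\ge1$, we obtain
$\lambda G^2\le C(G\eta+\eta^2+\lambda G\eta)$. It follows that
$(1\wedge\lambda)G\le C\eta$.

Finally $1-|g|\in H^1(\R^3)$, so Sobolev's inequality gives
$\|1-|g|\|_{L^2(B)}\le C\eta$. Thus
$|B|^{1/2}\le G+C\eta\le C\eta/(1\wedge\lambda)$. By (\ref{var}),
$F(T)\ge c\min(T,\lambda^2T)$.
\end{proof}

\begin{lemma}\label{tails}
Let $T\ge1$ and $\|A\|_\infty+\|A\|\le L$.

(i) For $x\ge1$, $\W(|M_T|>Cx)\le Te^{-x-x^2/T}$, where $C$ depends only on $L$.

(ii) Suppose that $\int A\cdot\curl f\ge1$ for some $f\in C_c^\infty(\R^3;\R^3)$.
Then for $x>0$
\[
\W(|M_T|>x)\ge cTe^{-C(x+x^2/T)},
\]
where $c,C$ depend only on $L$ and $f$.
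\end{lemma}

\begin{proof}
The Green function of Brownian motion gives
\begin{equation}\label{green}
\sup_y\W_y\langle M\rangle_\infty
=\sup_y\int\frac{|A(y')|^2}{2\pi|y-y'|}\,dy'\le C_1 .
\end{equation}

(i) We have $\W\langle M\rangle_T=T\|A\|^2$. For integer $k\ge1$, ordering the $k$
time variables and using the Markov property gives
$\W\langle M\rangle_T^k\le k!\,C_1^{k-1}TL^2$. Also
$\W\langle M\rangle_T^k\le(TL^2)^k$. The upper Burkholder--Davis--Gundy constant in
$L^{2k}$ for continuous martingales is $O(\sqrt k)$ \cite{Davis}. Hence
\[
\W M_T^{2k}\le T\big(Ck(k\wedge T)\big)^k .
\]
Take $k=\lceil x\vee(x^2/T)\rceil$, so that $k(k\wedge T)\le4x^2$. For $C$ large,
Markov's inequality gives $\W(|M_T|>Cx)\le Te^{-2k}$, which implies the claim.

(ii) By monotonicity in $x$ we may assume $x^2\ge1\vee2C_1$. Put $t=(x\wedge T)/4$
and $\lambda=8x/t$. Then $\lambda\ge1$ and $\lambda^2t=256\,(x\vee x^2/T)$. Let
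$\varpi(y)$ be the probability density proportional to $e^{-4|y|^2}$. Let
$\mathbb Q$ be the law on $[0,t]$ of the unit diffusion with initial density $\varpi$
and Lipschitz drift
\[
\mathfrak b=\tfrac12\nabla\log\varpi+\lambda\varpi^{-1}\curl f .
\]
This diffusion is stationary, because $\curl f$ is divergence free. Moreover
$\int|\mathfrak b|^2\varpi\le C\lambda^2$. Since $\int A\cdot\nabla\varpi=0$,
\[
\mathbb QM_t=\lambda t\int A\cdot\curl f\ge8x,\qquad
\mathbb QM_t^2\le C(\lambda^2t^2+t)\le Cx^2 .
\]
So the event $\mathcal A=\{M_t\ge4x\}$ has $\mathbb Q(\mathcal A)\ge c$.

Let $\W_\varpi$ be Wiener measure with initial density $\varpi$. By Girsanov's
theorem, the relative entropy of $\mathbb Q$ with respect to $\W_\varpi$ is
$\frac t2\int|\mathfrak b|^2\varpi\le C\lambda^2t$. The entropy inequality
\[
\mathbb Q(\mathcal A)\log\frac1{\W_\varpi(\mathcal A)}\le C\lambda^2t+\log2
\]
gives $\W_\varpi(\mathcal A)\ge e^{-C(x+x^2/T)}$.

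Let $\tau$ be the entrance time in the closed unit ball. We bound its distribution by
occupation times, as in \cite{FG}. The $\W$-integral of the time spent in the ball up
to $T/2$ is $2\pi T/3$, and the expected time spent there after $\tau$ is bounded. So
$\W(\tau\le T/2)\ge cT$.

Given the path up to $\tau$, the density of $X_{\tau+1/4}$ is at least $c\varpi$. On
$\{\tau\le T/2\}$ we have $\tau+1/4+t\le T$. Applying the strong Markov property to
the increment of $M$ on $[\tau+1/4,\tau+1/4+t]$, we find
\[
\W\Big(\sup_{s\le T}|M_s|\ge2x\Big)\ge cTe^{-C(x+x^2/T)} .
\]
Finally, stop when $|M|$ first equals $2x$. By (\ref{green}), the remaining increment
has modulus at least $x$ with conditional probability at most $C_1/x^2\le1/2$. On the
complementary event $|M_T|>x$.
\end{proof}

\end{document}
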